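# A short proof of the classification of separable Schrödinger equations

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhdanov and Zhalij showed that the electromagnetic potentials for which the (1+3)-dimensional Schrödinger equation separates, with spatial equations of second order, form eleven classes. We give a short proof of their result. The main step shows that the velocity field of a moving separable coordinate system is affine in the spatial variables. Stäckel's first integrals make this field quadratic, and the commutativity of two matrices removes the quadratic part. This step uses no curvature equations and no list of coordinate systems, and it holds in every dimension. Eisenhart's stationary classification, on which the original proof also rests, is needed only to identify the coordinates at one instant. The argument covers the Hamilton–Jacobi equation as well.

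## I. Introduction

Separation of variables accounts for many of the exact solutions known in quantum mechanics, so it is natural to ask which external fields allow it. We study this question for the Schrödinger equation (SE)

$$\mathcal L\psi\equiv i\partial_t\psi+(\nabla+ie\vec A)^2\psi-eA_0\psi=0.\tag{1}$$

Here $x\in\mathbf R^3$, the potentials $A_0(t,x)$ and $\vec A(t,x)$ are real, and $e\neq0$ is a real constant. All functions are smooth. As is usual in this subject, the statements are local: the coordinates range over a box, which may be shrunk.

The stationary problem is classical. For coordinates $\omega=(\omega_1,\omega_2,\omega_3)$, let $G$ be the row with entries $G_j=|\nabla\omega_j|^2$. A *Stäckel matrix* is a real nonsingular matrix $F$ whose $j$th row $F_j$ depends on $\omega_j$ alone. The coordinates form a *Stäckel system* if

$$\nabla\omega_j\cdot\nabla\omega_l=0\quad(j\ne l),\qquad GF=T\tag{2}$$

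for some Stäckel matrix $F$ and some real row $T$ independent of $x$.

**Eisenhart's theorem** ([1]; see also [2]). *Up to a proper rigid motion, a permutation of the coordinates, and a reparametrization of each of them, the Stäckel systems in $\mathbf R^3$ are exactly the following systems $x=z(\omega)$.*

1. Cartesian: $(\omega_1,\ \omega_2,\ \omega_3)$.
2. Cylindrical: $(\mathrm e^{\omega_1}\cos\omega_2,\ \mathrm e^{\omega_1}\sin\omega_2,\ \omega_3)$.
3. Parabolic cylindrical: $(\tfrac12(\omega_1^2-\omega_2^2),\ \omega_1\omega_2,\ \omega_3)$.
4. Elliptic cylindrical: $(a\cosh\omega_1\cos\omega_2,\ a\sinh\omega_1\sin\omega_2,\ \omega_3)$.
5. Spherical: $\omega_1^{-1}(\operatorname{sech}\omega_2\cos\omega_3,\ \operatorname{sech}\omega_2\sin\omega_3,\ \tanh\omega_2)$.
6. Prolate spheroidal: $a(\operatorname{csch}\omega_1\operatorname{sech}\omega_2\cos\omega_3,\ \operatorname{csch}\omega_1\operatorname{sech}\omega_2\sin\omega_3,\ \coth\omega_1\tanh\omega_2)$.
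7. Oblate spheroidal: $a(\csc\omega_1\operatorname{sech}\omega_2\cos\omega_3,\ \csc\omega_1\operatorname{sech}\omega_2\sin\omega_3,\ \cot\omega_1\tanh\omega_2)$.
8. Parabolic: $(\mathrm e^{\omega_1+\omega_2}\cos\omega_3,\ \mathrm e^{\omega_1+\omega_2}\sin\omega_3,\ \tfrac12(\mathrm e^{2\omega_1}-\mathrm e^{2\omega_2}))$.
9. Paraboloidal: $a(2\cosh\omega_1\cos\omega_2\sinh\omega_3,\ 2\sinh\omega_1\sin\omega_2\cosh\omega_3,\ \tfrac12(\cosh2\omega_1+\cos2\omega_2-\cosh2\omega_3))$.
10. Ellipsoidal: $(a/\mathrm{sn}_1)(\mathrm{dn}_2\,\mathrm{sn}_3,\ \mathrm{dn}_1\,\mathrm{cn}_2\,\mathrm{cn}_3,\ \mathrm{cn}_1\,\mathrm{sn}_2\,\mathrm{dn}_3)$.
11. Conical: $\omega_1^{-1}(\mathrm{dn}_2\,\mathrm{sn}_3,\ \mathrm{cn}_2\,\mathrm{cn}_3,\ \mathrm{sn}_2\,\mathrm{dn}_3)$.

Here $a>0$. The symbols $\mathrm{sn}_j,\mathrm{cn}_j,\mathrm{dn}_j$ are the Jacobi functions of $\omega_j$, with modulus $k\in(0,1)$ for $j=1,3$ and modulus $\sqrt{1-k^2}$ for $j=2$. Following [3], we have written the list in its harmonic parametrization:

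$$\Delta\omega_j=0,\qquad j=1,2,3.\tag{3}$$

For the time-dependent equation, Shapovalov and Sukhomlin [4] found families of separable potentials, and Reid [5] treated the free particle. Kalnins and Miller [6] developed a theory of R-separation with time-dependent vector and scalar potentials on Riemannian manifolds and applied it to spheres and Euclidean spaces. The classification proved below is that of Zhdanov and Zhalij [3, Theorems 1 and 2].

The difficulty is to determine how the coordinates can move. Eisenhart's theorem does not settle this, since the type of the system, the modulus $k$ and the labelling of the coordinate surfaces might all change with $t$. The proof in [3] takes Eisenhart's theorem as given and expresses the coordinate frame through Euler angles. It derives nine first-order equations and six nonlinear compatibility conditions, inserts each of eleven Stäckel matrices into these conditions, and then integrates for the frame. The later classification of Pauli equations [7] quotes the outcome of this calculation.

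We replace the calculation by Lemma 2 below, which treats all systems at once. Its tools are known ones:

- Stäckel's first integrals [8];
- the polynomial character of generalized Killing vectors in flat space (see Nikitin and Prylypko [9]);
- the first two Rivlin–Ericksen tensors of continuum kinematics [10].

We prove what we need about each, so Eisenhart's list is the only result quoted. The decisive step, which we have not seen elsewhere, is Step 3 of Lemma 2. The full text of [6] was not available to us, and we claim no priority over it for individual steps.

Section II contains the proof. Section III treats the Hamilton–Jacobi equation, and Section IV comments on other dimensions.

## II. Variable separation in the Schrödinger equation

We use the definition of [3]. Let $\omega_j(t,x)$ be real functions that form a coordinate system for each $t$, and let $Q(t,x)\ne0$ be complex-valued. Consider the Ansatz

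$$\psi=Q\,\varphi_0(t)\,\varphi_1(\omega_1)\,\varphi_2(\omega_2)\,\varphi_3(\omega_3)\tag{4}$$

together with the ordinary differential equations

$$\varphi_0'=U_0(t,\varphi_0;\lambda),\qquad \varphi_j''=U_j(\omega_j,\varphi_j,\varphi_j';\lambda),\quad j=1,2,3.\tag{5}$$

The column $\lambda$ ranges over an open subset of $\mathbf R^3$, and the $4\times3$ matrix $\partial U/\partial\lambda$ must have rank 3. We call SE *separable* if, for some such data, inserting (4) into (1) and using (5) gives an identity in the independent variables $t,x,\varphi_0,\varphi_j,\varphi_j',\lambda$.

Separability is preserved when we permute or individually reparametrize the $\omega_j$, or multiply $Q$ by nonvanishing factors $l_0(t)$ and $l_j(\omega_j)$. Data related in this way are called *equivalent*. Separability is also preserved by the gauge transformations

$$Q\to \mathrm e^{-i\chi}Q,\qquad e\vec A\to e\vec A+\nabla\chi,\qquad eA_0\to eA_0+\partial_t\chi,\tag{6}$$

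where $\chi(t,x)$ is real.

After division by $\psi$, the identity in the definition reads

$$\frac{iU_0}{\varphi_0}+\sum_j\frac{G_jU_j+b_j\varphi_j'}{\varphi_j}+2\sum_{j<l}\nabla\omega_j\cdot\nabla\omega_l\,\frac{\varphi_j'\varphi_l'}{\varphi_j\varphi_l}+c=0,\tag{7}$$

where

$$b_j=i\partial_t\omega_j+\Delta\omega_j+2\Big(\frac{\nabla Q}{Q}+ie\vec A\Big)\cdot\nabla\omega_j,\qquad c=\frac{\mathcal LQ}{Q}.\tag{8}$$

We call $\omega(t,x)$ a *moving Stäckel system* if (2) holds with $T=T(t)$ and with one Stäckel matrix $F(\omega)$ for all $t$.

**Lemma 1.** *If SE separates in the coordinates $t,\omega$, then $\omega$ is a moving Stäckel system. Moreover, there are complex functions of one variable such that*

$$b_j=G_j\,\beta_j(\omega_j),\qquad -c=f_0(t)+\sum_jG_jf_j(\omega_j).\tag{9}$$

**Proof.** Differentiating (7) with respect to $\varphi_j'$ and $\varphi_l'$, where $j\ne l$, gives orthogonality.

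The variables $\varphi_j,\varphi_j'$ now occur only in the $j$th term of the first sum, so that term does not depend on them. Writing it as $G_jf_j$, we get

$$U_j=f_j\varphi_j-(b_j/G_j)\varphi_j'.$$

By (5), the two coefficients can depend only on $\omega_j$ and $\lambda$. In the same way $iU_0=f_0(t,\lambda)\varphi_0$. Hence (9) holds for every $\lambda$.

Differentiate the second equation of (9) with respect to $\lambda$ and then fix $\lambda$. This gives $GF=T(t)$, with $F_j=\partial f_j/\partial\lambda$ and $T=-\partial f_0/\partial\lambda$. The rows of $\partial U/\partial\lambda$ are multiples of $T,F_1,F_2,F_3$, and $T$ is a linear combination of the $F_j$. The rank condition therefore gives $\det F\neq0$.

If $F$ is not real, replace $F$ by $\operatorname{Re}F+s\operatorname{Im}F$ with $s$ real, and do the same with $T$. The new determinant is a polynomial in $s$ that is nonzero at $s=i$, so it is nonzero for some real $s$. ▷

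Write the inverse coordinate change as $x=u(t,\omega)$. A dot will denote the time derivative at fixed $\omega$, and $\partial_t$ the time derivative at fixed $x$. The *velocity field* $v(t,x)$ of the coordinates is defined by

$$\dot u=v(t,u),\qquad\text{or equivalently}\qquad \partial_t\omega_j+v\cdot\nabla\omega_j=0.\tag{10}$$

**Lemma 2.** *The velocity field of a moving Stäckel system is an affine function of $x$.*

**Proof.** Put $J=\partial u/\partial\omega$ and $L=\partial v/\partial x$, and write $\nabla_\xi=\xi\cdot\nabla$. In the coordinates $\omega$ the Euclidean metric is $g=J^{\mathsf T}J=\operatorname{diag}(G_j^{-1})$. Since $\dot J=LJ$, we have

$$\begin{aligned}\dot g&=J^{\mathsf T}KJ,& K&=L+L^{\mathsf T},\\ \ddot g&=J^{\mathsf T}BJ,& B&=\partial_tK+\nabla_vK+L^{\mathsf T}K+KL.\end{aligned}\tag{11}$$

Both $\dot g$ and $\ddot g$ are diagonal. The orthogonal matrix $Jg^{-1/2}$ thus diagonalizes $K$ and $B$ simultaneously, and so

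$$KB=BK.\tag{12}$$

*Step 1: a linear equation for $v$.* Differentiating $GF=T$ with respect to $\omega_j$ gives

$$\frac{\partial G}{\partial\omega_j}\,F=-G_jF_j'.\tag{13}$$

Fix $t$ and move along a straight line $x+s\xi$. In the coordinates $\omega$ this motion has the Hamiltonian $\frac12\sum_jG_jp_j^2$. Define a column $\gamma(s)$ by $p_j^2=F_j\gamma$ for all $j$. By Hamilton's equations and (13),

$$\frac{d\omega_j}{ds}=G_jp_j,\qquad 2\frac{dp_j}{ds}=-\frac{\partial G}{\partial\omega_j}F\gamma=G_jF_j'\gamma.$$

Multiplying the second equation by $p_j$ gives $d(F_j\gamma)/ds=(dF_j/ds)\gamma$. Hence $F\,d\gamma/ds=0$, and $\gamma$ is constant. It follows that

$$\xi\cdot K\xi=\sum_j\dot g_{jj}(G_jp_j)^2=-\sum_j\dot G_jp_j^2=-\dot GF\gamma=-\dot T\gamma$$

is constant along the line. Thus, at every point and for every vector $\xi$,

$$\xi\cdot(\nabla_\xi K)\xi=2\,\xi\cdot\nabla_\xi^2v=0.\tag{14}$$

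*Step 2: $v$ has degree at most two.* Let indices after a comma denote Cartesian derivatives. Polarizing (14) gives

$$v_{j,lm}+v_{l,mj}+v_{m,jl}=0.$$

Differentiating once more, we see that any three of the four quantities

$$v_{j,lmn},\qquad v_{l,mnj},\qquad v_{m,njl},\qquad v_{n,jlm}$$

have sum zero. All four therefore vanish, and $v$ is a polynomial in $x$ of degree at most two.

*Step 3: the quadratic part vanishes.* Fix $t$. Let $q(x)$ be the homogeneous quadratic part of $v$, and put $N=\partial q/\partial x$. By Step 2, the matrices $K$ and $\partial_tK$ have degree at most one in $x$, and $B$ has degree at most two. The linear part of $K$ and the quadratic part of $B$ are

$$K_1=N+N^{\mathsf T},\qquad B_2=\nabla_qK_1+N^{\mathsf T}K_1+K_1N.$$

The cubic part of (12) says that $K_1B_2=B_2K_1$. This is a polynomial identity, so it holds on all of $\mathbf R^3$.

Since $\nabla_\xi^2v=2q(\xi)$ and $\nabla_\xi K=\nabla_\xi K_1$, equation (14) gives

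$$x\cdot q=0,\qquad q\cdot(\nabla_qK_1)q=0.$$

The gradient of the first relation is $N^{\mathsf T}x=-q$, and Euler's identity is $Nx=2q$. Adding them, we get

$$K_1x=q.\tag{15}$$

Applying $\nabla_q$ to (15) gives $(\nabla_qK_1)x=Nq-K_1q=-N^{\mathsf T}q$. From the formula for $B_2$ we now obtain

$$B_2x=-N^{\mathsf T}q+N^{\mathsf T}q+2K_1q=2K_1q,\qquad q\cdot B_2q=2K_1q\cdot Nq.$$

Consequently,

$$0=q\cdot(B_2K_1-K_1B_2)x=2K_1q\cdot(Nq-K_1q)=-2K_1q\cdot N^{\mathsf T}q.\tag{16}$$

Choose $x$ to maximize $|q|^2$ on the unit sphere. At this point $N^{\mathsf T}q=\frac12\nabla|q|^2$ is a multiple of $x$, and the factor is $x\cdot N^{\mathsf T}q=2|q|^2$. By (16) and (15),

$$0=K_1q\cdot N^{\mathsf T}q=2|q|^2\,q\cdot K_1x=2|q|^4.$$

The maximum is zero, so $q\equiv0$. ▷

**Lemma 3.** *Up to equivalence, the moving Stäckel systems are exactly those of the form*

$$x=\mathcal T(t)H(t)z(\omega)+w(t).\tag{17}$$

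*Here $z$ is one of the systems 1–11, $\mathcal T(t)$ is a rotation matrix, and $w(t)$ is a vector. The matrix $H=\operatorname{diag}(h_1,h_2,h_3)$ is nonsingular, with $h_1=h_2$ in cases 2–4 and $h_1=h_2=h_3$ in cases 5–11. The coordinates (17) satisfy (3) for every $t$.*

**Proof.** By Lemma 2, the equation $\dot u=v(t,u)$ is an inhomogeneous linear system whose coefficients do not depend on $\omega$. So $u(t,\omega)$ is an affine image of $u(t_0,\omega)$. Applying Eisenhart's theorem at the instant $t_0$, we obtain

$$u=P(t)z(\omega)+w(t),\qquad\det P>0.$$

The vectors $\tau_j=\partial z/\partial\omega_j$ are mutually orthogonal, and so are the vectors $P\tau_j$. Hence $P^{\mathsf T}P\tau_j=h_j^2\tau_j$, where $h_j=|P\tau_j|/|\tau_j|$. The function $h_j^2$ is continuous in $\omega$ and takes values in the finite spectrum of $P^{\mathsf T}P$, so it depends only on $t$.

Suppose that at some instant $h_j$ differs from both of the other two. Then $\tau_j$ lies in a fixed one-dimensional eigenspace, and the surfaces $\omega_j=\mathrm{const}$ of the system $z$ are parallel planes. In the list this happens only in case 1, and for $j=3$ in cases 2–4. The stated equalities among the $h_j$ follow. They imply $H\tau_j=h_j\tau_j$. Therefore $P^{\mathsf T}P=H^2$, and $\mathcal T=PH^{-1}$ is a rotation.

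Conversely, let (17) hold. Since $H\tau_j=h_j\tau_j$, the coordinates are orthogonal and $G_j=h_j^{-2}|\tau_j|^{-2}$. Equation (3) says that $G_j\sqrt{\det g}$ is independent of $\omega_j$, and factors depending only on $t$ do not affect this.

It remains to choose $F$. In case 1 take the unit matrix. In cases 5–11 take a Stäckel matrix of the stationary system. In cases 2–4 we have $|\tau_3|=1$ and

$$|\tau_1|^2=|\tau_2|^2=r_1(\omega_1)+r_2(\omega_2),$$

the right-hand side being $\mathrm e^{2\omega_1}$, $\omega_1^2+\omega_2^2$ and $a^2(\cosh^2\omega_1-\cos^2\omega_2)$, respectively. The rows $(r_1,-1,0)$, $(r_2,1,0)$, $(0,0,1)$ then give $GF=(h_1^{-2},0,h_3^{-2})$. ▷

We can now read off the potentials. Suppose that SE is separable. By Lemmas 1 and 3 we may assume that the coordinates are (17).

Multiplying $Q$ by $l_j(\omega_j)$ adds $2l_j'/l_j$ to $\beta_j$ in (9), so we can arrange that all $b_j=0$. The gauge transformation with $\chi=\arg Q$ leaves the $b_j$ unchanged and makes $Q$ positive. By (10), the real and imaginary parts of $b_j=0$ become

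$$\Delta\omega_j+2\nabla\ln Q\cdot\nabla\omega_j=0,\qquad(2e\vec A-v)\cdot\nabla\omega_j=0.\tag{18}$$

In view of (3), the first set of equations gives $Q=Q(t)$, and we may take $Q=1$. The second gives $2e\vec A=v$, that is,

$$2e\vec A=\mathcal M(t)(x-w)+\dot w,\qquad \mathcal M=\dot{\mathcal T}\mathcal T^{-1}+\mathcal T\dot HH^{-1}\mathcal T^{-1}.\tag{19}$$

With $Q=1$ and this $\vec A$, formula (8) reads

$$c=-eA_0-e^2|\vec A|^2+\frac i2\sum_j\frac{\dot h_j}{h_j}.\tag{20}$$

Apply Lemma 1 to these normalized data. The real part of the second equation in (9) gives

$$eA_0=\sum_jF_{j0}(\omega_j)\,|\nabla\omega_j|^2+\tilde T_0(t)-e^2|\vec A|^2\tag{21}$$

with real functions $F_{j0}$ and $\tilde T_0$.

Conversely, take any system (17), with $F$ and $T$ as in Lemma 3, and any real functions $F_{j0}$, $\tilde T_0$. Define the potentials by (19) and (21), and put $Q=1$. Then $b_j=0$ by (3) and (10), and $c$ is given by (20). Since $GF=T$, identity (7) holds for the equations

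$$i\varphi_0'=\Big(\tilde T_0-\frac i2\sum_j\frac{\dot h_j}{h_j}-T\lambda\Big)\varphi_0,\qquad\varphi_j''=(F_{j0}+F_j\lambda)\varphi_j.\tag{22}$$

The rank condition holds because $F$ is nonsingular.

Formulas (19) and (21) therefore describe all separable SEs up to gauge. It remains to sort them by their magnetic field.

**1. Nonzero magnetic field.**

The first term of $\mathcal M$ is antisymmetric and the second is symmetric. Hence

$$e\Big(\frac{\partial A_j}{\partial x_l}-\frac{\partial A_l}{\partial x_j}\Big)=(\dot{\mathcal T}\mathcal T^{-1})_{jl}.$$

The magnetic field is thus independent of $x$, and it vanishes identically exactly when $\mathcal T$ is constant. This completes the proof of the first theorem.

**Theorem 1.** *Let $\operatorname{rot}\vec A\not\equiv0$. Then SE (1) is separable if and only if its potentials are gauge equivalent to (19), (21) for one of the eleven families (17), with $\mathcal T$ nonconstant. Up to equivalence, every separating coordinate system arises in this way. In this gauge the variables separate with $Q=1$ and equations (22).*

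**2. Zero magnetic field.**

Now $\mathcal T$ is constant. As in [3], we rotate the axes so that it becomes the unit matrix. Put $m_j=\dot h_j/h_j$ and $n_j=\dot w_j-m_jw_j$. Then (19) says that $e\vec A=\nabla S$, where

$$S=\frac14\sum_j\big(m_jx_j^2+2n_jx_j\big).\tag{23}$$

The gauge transformation with $\chi=-S$ gives $\vec A=0$ and $Q=\mathrm e^{iS}$. It replaces the last term of (21) by

$$-\partial_tS-|\nabla S|^2=-\frac14\sum_j\Big((\dot m_j+m_j^2)x_j^2+2(\dot n_j+m_jn_j)x_j+n_j^2\Big).$$

Substituting the values of $m_j$ and $n_j$, we obtain

$$\begin{aligned}eA_0={}&\sum_jF_{j0}(\omega_j)\,|\nabla\omega_j|^2+\tilde T_0(t)\\&-\frac14\sum_j\bigg(\frac{\ddot h_j}{h_j}x_j^2+2\Big(\ddot w_j-\frac{\ddot h_j}{h_j}w_j\Big)x_j+\Big(\dot w_j-\frac{\dot h_j}{h_j}w_j\Big)^2\bigg).\end{aligned}\tag{24}$$

These transformations are reversible, so the second theorem follows.

**Theorem 2.** *Let $\operatorname{rot}\vec A\equiv0$. Then SE (1) is separable if and only if, after a fixed rotation of the axes, it is gauge equivalent to an equation with $\vec A=0$ and $A_0$ of the form (24). Here $x=H(t)z(\omega)+w(t)$, with $z$, $H$, $w$ as in Lemma 3. In this gauge the variables separate with $Q=\mathrm e^{iS}$ and equations (22).*

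The separation equations are also unique up to a change of the constants. In the normalization $Q=1$, the proof of Lemma 1 gives $\varphi_j''=f_j(\omega_j,\lambda)\varphi_j$. Fix $\lambda^0$, and let $d$ be the column with entries $f_j(\omega_j,\lambda)-f_j(\omega_j,\lambda^0)$. Write $d=F\mu$. By (9), the product $Gd$ is independent of $\omega$. Differentiating it and using (13) gives $d_j'=F_j'\mu$, whence $F\,\partial\mu/\partial\omega_j=0$. So $\mu$ depends only on $\lambda$, and the equations take the linear form (22) in the new, possibly complex, constants $\mu$.

## III. Variable separation in the Hamilton–Jacobi equation

For the equation

$$\partial_tW+eA_0+|\nabla W+e\vec A|^2=0,\tag{25}$$

separation in the sense of [3] means that $W=S(t,x)+\varphi_0(t)+\sum_j\varphi_j(\omega_j)$ is a solution whenever

$$\varphi_0'=-\tilde T_0(t)-T(t)\lambda,\qquad\varphi_j'=\big(F_j\lambda-F_{j0}(\omega_j)\big)^{1/2}.$$

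Here $F$ is a Stäckel matrix, and $\lambda$ ranges over an open set on which the radicands are positive.

A gauge transformation removes $S$. Taking $p_j=\varphi_j'$ as independent variables in place of $\lambda$, we can write (25) as

$$\Big|\sum_jp_j\nabla\omega_j+e\vec A\Big|^2+\sum_jp_j\,\partial_t\omega_j+eA_0=\tilde T_0+\sum_j(TF^{-1})_j\,(p_j^2+F_{j0}).$$

The terms of degree two in $p$ give (2), those of degree one give $2e\vec A=v$, and the remaining terms give (21). By Lemma 3, equation (25) therefore separates for exactly the potentials and coordinates of Theorems 1 and 2.

## IV. Concluding Remarks

The proof uses two time derivatives of the metric. The first yields the linear equation (14), which still has solutions that are not affine, such as $v=(x_2^2,-x_1x_2,0)$. The second excludes them through (12).

Lemmas 1 and 2 and the derivation of (18) use neither the dimension nor Eisenhart's list. Hence, in $\mathbf R^n$ with $n$ separation constants, every separating coordinate system moves by affine transformations, and $2e\vec A$ is gauge equivalent to its velocity field. In particular, the magnetic field of a separable SE is spatially uniform in every dimension.

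As in [3], these conclusions depend on the requirement that all spatial equations in (5) have second order. If first-order equations are admitted, nonuniform magnetic fields can occur; an example is given in [3, Section IV].
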